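# Exponential bounds for local configurations by erasing and planting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising model in a strong negative field is studied on a $d$-dimensional lattice torus. Coupier obtained two-sided exponential bounds for the probability that a large ball contains no local configuration of small weight. A short, self-contained proof of these bounds is given. Both come from modifying the configuration on one small ball at a time and counting preimages. No correlation inequality is used, the hypotheses are weaker and the constants are at least as good. The distance from a given copy to the nearest configurations of small weight is then deduced.

## 1. Introduction

The probability that a random graph contains no copy of a fixed subgraph is classically bounded from below by a correlation inequality, and from above by the inequality of Janson, Łuczak and Ruciński [8]. Coupier [4] studied the analogous question for a binary Markov random field, where subgraphs are replaced by finite patterns called *local configurations*.

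Fix integers $d,\rho\ge1$ and $q\in[1,\infty]$. Two distinct vertices of the torus $V_n=(\mathbb Z/n\mathbb Z)^d$ are neighbors if their difference has a representative of $L_q$ norm at most $\rho$. Let $E_n$ be the edge set and $\mathcal V$ the common degree. The Gibbs measure with magnetic field $a$ and pair potential $b$ is

$$
\mu(\sigma)=\frac1{Z}\exp\Big(a\sum_{x\in V_n}\sigma(x)+b\sum_{\{x,y\}\in E_n}\sigma(x)\sigma(y)\Big),\qquad \sigma\in\{-1,+1\}^{V_n}. \tag{1}
$$

Our standing hypothesis is

$$
b\ge0,\qquad a+\mathcal Vb\le0. \tag{2}
$$

All estimates are proved for fixed $n$, so $a$ and $b$, like the parameters $R$ and $W$ below, may depend on $n$.

A local configuration with $k$ positive vertices and perimeter $\gamma$ has *weight* $\exp(2ak-2b\gamma)$. Let $\mathcal A(x,R,W)$ be the event that one of weight at most $W$ occurs in the ball of center $x$ and radius $R$. When $W$ is a small enough weight, the main theorem of [4] (Theorem 4.1 there) bounds the probability of the complementary event:

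$$
\exp(-KR^dW)\le\mu\big({}^c\mathcal A(x,R,W)\big)\le\exp(-K'R^dW). \tag{3}
$$

Exponential approximations for rare patterns are also known at high temperature [1] and at low temperature [2]. The feature of (3) is that $K$ and $K'$ do not depend on the potentials, which may both diverge.

The only earlier proof of (3) that we know is that of [4]. Its lower bound combines the FKG inequality [6] with an estimate for a single pattern, imported from [3, Proposition 3.2]. Its upper bound combines a formula for conditional probabilities [3, Lemma 2.2] with the conditional independence of balls placed on a sublattice.

Our goal is to prove (3) directly from (1), without any of these results. The main change is in the lower bound. The FKG inequality enters [4] because a boundary condition can make a pattern much more likely than its weight. But the only condition that matters is that other balls contain no pattern of small weight, and this condition survives when positive vertices are erased. Erasing a pattern together with its neighborhood therefore bounds the conditional probability directly. For the upper bound we keep Coupier's idea of trying a fixed pattern on many separate balls, and obtain the estimate from the same count.

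The techniques are classical. Comparing a configuration with a modified one goes back to Peierls [9], and is called switching in combinatorics [7]. Constraints are added one at a time in the proof of the Lovász local lemma [5] and in Rosenfeld's counting argument [10]. Weights and their elementary properties come from [3, 4], and the enlargement of a set by one layer is already used in [3].

Section 2 records two properties of weights, and Section 3 turns them into two inequalities. The theorem is stated and proved in Section 4. Section 5 recovers the distance estimate [4, Theorem 5.3].

## 2. Local configurations

We identify a configuration with its set $S\subset V_n$ of positive vertices. Its perimeter $\gamma(S)$ is the number of edges with exactly one endpoint in $S$, and its weight is

$$
w(S)=\exp\big(2a|S|-2b\gamma(S)\big).
$$

The two sums in (1) equal $2|S|-n^d$ and $|E_n|-2\gamma(S)$. Hence $\mu(S)$ is proportional to $w(S)$. Note that $w(\varnothing)=1$ and that $w$ is translation invariant.

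For $B\subset V_n$, let $\delta B$ be the set of vertices outside $B$ with a neighbor in $B$, and let $\overline B=B\cup\delta B$. Balls $B(x,s)$ are taken for the graph distance. Such a ball has at most $\beta_s\le(2\rho s+1)^d$ vertices, where $\beta_s$ is the size of the corresponding ball in $\mathbb Z^d$.

Fix an integer $r\ge1$, assume $n>2\rho r$, and put $c_r=2^{-\beta_r}$. A *local configuration* is a subset $\eta$ of $B(0,r)$, and $\mathcal C_r$ is the set of all of them. The indicator $I_y^\eta$ equals $1$ when $S\cap B(y,r)=y+\eta$. The weight $w(\eta)$ is denoted by $W_n(\eta)$ in [4].

**Property 2.1.** *Let $\theta=e^{2(a+\mathcal Vb)}\le1$.*

(i) *If $v\notin S$, then $w(S\cup\{v\})\le\theta\,w(S)$. In particular, removing vertices never decreases the weight.*

(ii) *If $S$ and $T$ are disjoint, then $w(S\cup T)\ge w(S)\,w(T)$, with equality when no edge joins $S$ to $T$.*

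*Proof.* Adding a vertex changes the perimeter by at most $\mathcal V$, which gives (i). If $j$ edges join $S$ to $T$, then $\gamma(S\cup T)=\gamma(S)+\gamma(T)-2j$, which gives (ii). ∎

## 3. The two tools

Let $F$ and $F'$ be events. Suppose that a map $S\mapsto S'$ sends $F$ into $F'$, modifies only vertices of a fixed set $U$, and satisfies $w(S)\le t\,w(S')$. Each $S'$ has at most $2^{|U|}$ preimages, so summing over $S\in F$ gives

$$
\mu(F)\le 2^{|U|}\,t\,\mu(F'). \tag{4}
$$

We apply this to two maps.

**Lemma 3.1 (Erasing).** *Let $B$ be a ball of radius $r$, let $0<W<1$, and let $L=\{S: w(S\cap B)\le W\}$. Let $D$ be an event such that $S\in D$ implies $S\setminus\overline B\in D$. Then*

$$
\mu(D\cap L)\le 2^{\beta_{r+1}}\,W\,\mu(D\setminus L).
$$

*Proof.* For $S\in D\cap L$, put $S'=S\setminus\overline B$. Then $S'\in D\setminus L$, because $w(\varnothing)=1>W$. No edge joins $S\cap B$ to $S'$, so Property 2.1 gives

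$$
w(S)\le w(S\setminus\delta B)=w(S\cap B)\,w(S')\le W\,w(S').
$$

Apply (4) with $U=\overline B$. ∎

**Lemma 3.2 (Planting).** *Let $\eta\in\mathcal C_r$, let $B(y_1,r),\dots,B(y_m,r)$ be pairwise disjoint, and let $D$ be an event that does not depend on the vertices of these balls. Then*

$$
\mu\big(D\cap\{I_{y_1}^\eta=\dots=I_{y_m}^\eta=0\}\big)\le\big(1-c_r\,w(\eta)\big)^m\mu(D).
$$

*Proof.* Let $B=B(y_1,r)$. For $S\in D$, put $S'=(S\setminus B)\cup(y_1+\eta)$. Then $S'\in D\cap\{I_{y_1}^\eta=1\}$, and Property 2.1 gives

$$
w(S')\ge w(\eta)\,w(S\setminus B)\ge w(\eta)\,w(S).
$$

By (4) with $U=B$, we get $\mu(D\cap\{I_{y_1}^\eta=1\})\ge c_r\,w(\eta)\,\mu(D)$. This is the case $m=1$. The event $D\cap\{I_{y_1}^\eta=0\}$ does not depend on the remaining balls, so the general case follows by induction. ∎

The case $m=1$ is a form of the first part of [4, Lemma 3.2].

## 4. Exponential bounds for the probability of nonexistence

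Let $R\ge r$ be an integer and $W>0$. The event under study is

$$
\mathcal A(x,R,W)=\bigcup_{y\in B(x,R-r)}L_y,\qquad L_y=\{S: w(S\cap B(y,r))\le W\}.
$$

Let $W^*$ be the largest weight of a local configuration that does not exceed $W$. The events $L_y$ are unchanged when $W$ is replaced by $W^*$. Let $m$ be the largest number of pairwise disjoint balls of radius $r$ centered in $B(x,R-r)$. Finally, put

$$
K_0=(2\rho)^d\,2^{\beta_{r+1}},\qquad \tau=\big(d(6\rho r+1)\big)^{-d},\qquad K'=\tau c_r .
$$

**Theorem 4.1.** *Assume (2), and let $\min_{\eta\in\mathcal C_r}w(\eta)\le W<1$. For every vertex $x$ and every $R\ge r$,*

$$
\exp(-K_0R^dW^*)\le\mu\big({}^c\mathcal A(x,R,W)\big)\le\exp(-c_r\,m\,W^*). \tag{5}
$$

*If $R\le dn$, then $m\ge\tau R^d$, so the right-hand side is at most $\exp(-K'R^dW^*)$.*

Let us compare this with [4, Theorem 4.1]. That theorem makes the stronger assumptions $a+2\mathcal Vb\le0$ and $W\le\epsilon c_rC_r^{-1}$, where $0<\epsilon<1$ and $C_r=2^{\mathcal V\beta_r}$. Its lower bound has the constant

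$$
K=(2\rho)^d(1-\epsilon)^{-1}c_r^{-1}C_r .
$$

Since $\beta_{r+1}\le(1+\mathcal V)\beta_r$, we have $K_0W^*\le KW$, so (5) implies that bound. In the upper bound of [4], $\tau$ is an unspecified constant such that a particular family of disjoint balls centered in $B(x,R-r)$ has at least $\tau R^d$ members. As $m$ is maximal, (5) also gives the upper bound with that value of $\tau$.

Two conventions of [4] have been made explicit, because the upper bound in (3) is false without them.

* The radius is at most of order $n$. Indeed, the probability is at least $\mu(S=\varnothing)$ for every $R$. The range $R\le dn$ goes beyond the diameter of the torus.
* The upper bound involves $W^*$. The statement in [4] is printed with $W$, but its proof begins by assuming $W=W^*$. To see that this is needed, take $b=0$, $R=\lfloor\sqrt n\rfloor$ and $W=e^{3a}=R^{-d}$. Then $W^*=e^{4a}$, so $R^dW^*\to0$. By the lower bound in (5) the probability tends to $1$, although $R^dW=1$.

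The lower bound uses only Property 2.1(i) and the equality case of (ii). It therefore remains true for $b<0$ when $a+\mathcal V|b|\le0$, a case in which the FKG inequality is unavailable.

*Proof of Theorem 4.1.* **Lower bound.** List the vertices of $B(x,R-r)$ as $y_1,\dots,y_s$. Here $s\le(2\rho(R-r)+1)^d\le(2\rho R)^d$. Let $D_i$ be the event that none of $L_{y_1},\dots,L_{y_i}$ occurs. By Property 2.1(i), every subset of a member of $D_i$ belongs to $D_i$. Hence Lemma 3.1 applies with $D=D_{i-1}$ and threshold $W^*$:

$$
\mu(D_{i-1})=\mu(D_i)+\mu(D_{i-1}\cap L_{y_i})\le\big(1+2^{\beta_{r+1}}W^*\big)\,\mu(D_i).
$$

Since $\mu(D_0)=1$ and $D_s={}^c\mathcal A(x,R,W)$,

$$
\mu\big({}^c\mathcal A(x,R,W)\big)\ge\big(1+2^{\beta_{r+1}}W^*\big)^{-s}\ge\exp(-K_0R^dW^*).
$$

**Upper bound.** Take $\eta\in\mathcal C_r$ of weight $W^*$, and $m$ disjoint balls of radius $r$ centered in $B(x,R-r)$. On ${}^c\mathcal A(x,R,W)$, none of them carries a copy of $\eta$. By Lemma 3.2 with $D$ the sure event, this has probability at most $(1-c_rW^*)^m\le\exp(-c_rmW^*)$.

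**The number of balls.** By maximality, every vertex of $B(x,R-r)$ is within distance $2r$ of one of the $m$ centers. So every vertex of $B(x,R)$ is within distance $3r$ of one of them. Moreover, $B(x,R)$ contains the cube $x+\{0,\dots,\lceil R/d\rceil-1\}^d$, whose points are distinct when $R\le dn$. Thus

$$
m\,(6\rho r+1)^d\ge|B(x,R)|\ge(R/d)^d,
$$

that is, $m\ge\tau R^d$. ∎

## 5. Distance between local configurations

Both lemmas allow a side condition $D$, so they also describe the surroundings of a given copy. Let $\mathcal A_r(x,R,W)$ be the union of the events $L_y$ over the vertices $y$ with $2r<\operatorname{dist}(x,y)\le R-r$.

**Theorem 5.1.** *Under the hypotheses of Theorem 4.1, with $R\le dn$, every $\eta\in\mathcal C_r$ satisfies*

$$
1-\exp(1-K'R^dW^*)\le\mu\big(\mathcal A_r(x,R,W)\mid I_x^\eta=1\big)\le K_0R^dW^*+\beta_{3r+1}\,\theta .
$$

The hypotheses of [4, Theorem 5.3] include $\theta\to0$ and $W=W^*\to0$. Under them, the conditional probability tends to $0$ if $RW^{1/d}\to0$, and to $1$ if $RW^{1/d}\to\infty$, which is the conclusion of that theorem. The further results of [4] on pairs of copies and on ubiquity are not revisited here.

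*Proof of Theorem 5.1.* Let $D=\{I_x^\eta=1\}$. If $\operatorname{dist}(x,y)\ge2r+2$, then $B(y,r+1)$ is disjoint from $B(x,r)$, and Lemma 3.1 gives $\mu(L_y\mid D)\le2^{\beta_{r+1}}W^*$. At most $(2\rho R)^d$ such vertices $y$ are involved. If $\operatorname{dist}(x,y)=2r+1$, then $L_y$ requires a positive vertex $v\in B(x,3r+1)\setminus B(x,r)$. For each such $v$, the injection $S\mapsto S\setminus\{v\}$ from $D\cap\{v\in S\}$ into $D$ and Property 2.1(i) give $\mu(v\in S\mid D)\le\theta$. A union bound yields the right-hand inequality.

Among the $m$ disjoint balls of Section 4, at most $\beta_r$ meet $B(x,r)$. The others are centered at distance greater than $2r$ from $x$, and $D$ does not depend on them. Lemma 3.2, applied to these balls and to a local configuration of weight $W^*$, gives

$$
\mu\big({}^c\mathcal A_r(x,R,W)\mid D\big)\le\exp\big(-c_r(m-\beta_r)W^*\big).
$$

The left-hand inequality follows from $m\ge\tau R^d$ and $c_r\beta_rW^*\le1$. ∎
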